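# Higher normal functions detect the Leray filtration in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Lewis compared the Leray filtration $\mathcal L^r$ on $CH^p(X,m)$ with filtrations defined by higher normal functions, for $r\le m+2$. For ordinary Chow groups we prove that their filtrations agree for all $r$. For all higher Chow groups we prove that germs of normal functions characterize $\mathcal L^\bullet$. Lewis obtained such a characterization for varieties defined over $\overline{\mathbb Q}$, assuming the general Hodge conjecture; we need neither assumption. We also extend the Kerr–Lewis theorem on Pontryagin products to all abelian varieties and to a larger range, which is optimal in the Hodge-generic case.

## 1. Results

Coefficients are rational, and $k\subset\mathbb C$ is a countable algebraically closed field, for example $\overline{\mathbb Q}$. Cohomology is that of complex points.

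### The filtrations

Let $S\subset\mathbb P^d$ be a smooth connected projective $k$-variety of dimension $t$, and let $X$ be smooth and projective over $K=k(S)$. Spread $X$ to a smooth projective morphism $\pi:\mathcal X\to U_0$, with $U_0\subset S$ affine. A cycle $Z\in CH^p(X,m)$ spreads to $\mathfrak Z\in CH^p(\mathcal X_U,m)$. When discussing spreads, $U$ denotes a sufficiently small nonempty affine $k$-open subset of $U_0$.

Put $V_j=R^{2p-m-j}\pi_*\mathbb Q(p)$, of weight $-m-j$, and write
$$H^j_{\mathcal H}(U,V)=\operatorname{Hom}_{D^b\mathrm{MHM}(U)}(\mathbb Q,V[j]).$$
Fix a decomposition of $R\pi_*\mathbb Q$ into its cohomology objects. The cycle class then has components
$$c(\mathfrak Z)=\sum_j c_j,\qquad c_j\in H^j_{\mathcal H}(U,V_j).$$
By definition, $Z\in\mathcal L^r$ if $c_0,\dots,c_{r-1}$ vanish on some $U$. This is the candidate Bloch–Beilinson filtration of [KL, §4.1], which follows Asakura [A] and M. Saito.

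We say that $Z$ *vanishes over* a smooth complex subvariety $T\subset U$ if $c(\mathfrak Z|_{\mathcal X_T})=0$. This means that the restricted cycle is homologically trivial and has zero Abel–Jacobi invariant [KL, (4.1)].

An irreducible $T\subset S_{\mathbb C}$ is *very general* if it lies in no proper $k$-subvariety. The higher normal function $\nu^i_Z$ of [KL] is defined on very general $T$ of dimension $i-1$. Its value at $T$ is zero if $Z$ vanishes over some dense open subset of $T$ defined over the field of definition of $T$. Put $\Lambda^0=CH^p(X,m)$ and, for $r\ge1$,
$$\Lambda^r=\{Z\in CH^p(X,m)_{\rm hom}:\ \nu_Z^1=\dots=\nu_Z^{r-1}=0\}.$$

The filtration ${}'\Lambda^r$ is defined in the same way, using only very general fibres of a fixed flag of projections. We take $\rho_0=\mathrm{id}_S$ and
$$\rho_j=(\ell_1/\ell_0,\dots,\ell_{t-j}/\ell_0):S\dashrightarrow\mathbb A^{t-j}\qquad(1\le j\le t).$$
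Here the $\ell_a$ are linear forms over $k$, general with respect to $U_0$. They do not depend on $Z$.

**Previous results.** Kerr and Lewis [KL, Theorem 4.7] give $\mathcal L^r\subset\Lambda^r\subset{}'\Lambda^r$ and state equality for $r\le m+2$. For ordinary cycles this means $r\le2$. Lewis [Le] characterized the whole filtration by germs of (reduced) arithmetic normal functions. He assumes that $X$ is defined over $\overline{\mathbb Q}$ and that the general Hodge conjecture holds.

**Theorem A.** *On $CH^p(X)$ one has $\mathcal L^r=\Lambda^r={}'\Lambda^r$ for all $X$, $p$ and $r$.*

**Theorem B.** *Let $1\le i\le t+1$. For a tuple $b$ of $t-i+1$ complex cubic hypersurfaces, let $T_b$ be their intersection with $S$. There is a meagre set of tuples such that, for $b$ outside it, the following are equivalent for all $p,m$ and all $Z\in CH^p(X,m)$.*

1. *$Z\in\mathcal L^{i+1}$.*
2. *For some $U$, $Z$ vanishes over every smooth closed $T\subset U_{\mathbb C}$ of dimension $i-1$.*
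3. *For every smooth very general $T\subset S_{\mathbb C}$ of dimension $i-1$, there is a $U$ such that $Z$ vanishes over $T\cap U$.*
4. *For some $U$, $Z$ vanishes over $T_b\cap U$.*

Since $\mathcal L^1=CH_{\rm hom}$ and $\mathcal L^\bullet$ is constant from $\mathcal L^{t+2}$ on, this describes the entire filtration. By (4), one subvariety in each dimension tests all cycles at once.

**Scope.** Theorem B takes germs by shrinking $U$ over $k$. The definition of $\Lambda$ also allows one to delete divisors defined over the field of definition of $T$. For $m>0$ I do not prove $\mathcal L=\Lambda$ with that convention. The equality $\mathcal L={}'\Lambda$, for a flag fixed in advance, is false when $m=1$ (Remark 2).

### Pontryagin products

For $m\ge1$, call a class in $CH^p(Y_{\mathbb C},m)$ *decomposable* if it lies in the image of $CH^{p-1}(Y_{\mathbb C},m-1)\otimes\mathbb C^*$. Otherwise call it *strongly indecomposable*.

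Let $Y$ be smooth projective, let $Z\in CH^p(Y,m)_{\rm hom}$, and put $n=2p-m-1$. Let $M(Z)\subset H^n(Y)$ be the smallest Hodge substructure $M$ such that $AJ(Z)\in\operatorname{Ext}^1(\mathbb Q,M(p))$. It exists by semisimplicity. For the same reason, a morphism of polarizable Hodge structures kills $AJ(Z)$ exactly when it kills $M(Z)$.

For $m\ge1$, $Z$ is *regulator-indecomposable* if $M(Z)^{a,b}\neq0$ for some $(a,b)$ with $a\le p-2$. This is equivalent to the definition in [KL, §6.1].

Let $A/k$ be an abelian variety of dimension $g$. Let $\phi:C\to A$ be a morphism from a smooth connected projective $k$-variety, with $\phi^*$ injective on $H^1$. Choose $o_1,\dots,o_i\in C(k)$ and a very general point $(s_1,\dots,s_i)\in C^i(\mathbb C)$. For $Z\in CH^p(A,m)_{\rm hom}$ put
$$x_j=\phi(s_j)-\phi(o_j),\qquad Z(i)=Z*([x_1]-[0])*\dots*([x_i]-[0]).$$
We treat two assertions together:

- $(P_0)$: if $AJ(Z)\ne0$, then $Z(i)\neq0$ in $CH^p(A_{\mathbb C},m)$.
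- $(P_1)$: if $Z$ is regulator-indecomposable, then $Z(i)$ is strongly indecomposable.

**Previous results.** Collino and Fakhruddin [CF] proved a version of $(P_1)$ for Jacobians with $(p,m)=(g,1)$, under a genericity hypothesis. Kerr and Lewis [KL, Theorem 6.3] proved both assertions for Jacobians in the range $i\le n-g$, with decomposability taken over $k(C^i)$. That range contains no positive $i$ when $g\ge n$.

**Theorem C.** *Let $\epsilon\in\{0,1\}$ and $q=p-1-\epsilon$, and let $Z$ satisfy the hypothesis of $(P_\epsilon)$. Then $Z(i)\in\mathcal L^{i+1}$, and the conclusion of $(P_\epsilon)$ holds in each of these cases.*

1. *$M(Z)^{a,b}\ne0$ for some $(a,b)$ with $a\ge i$ and $\min(a,b+i)\le q$.*
2. *$i\le n-g$, or $2i-1\le\min(n,q)$.*
3. *$A$ has Hodge group $\mathrm{Sp}_{2g}$ and $i\le\min(q,n-r)$. Here $\theta$ is a polarization, and $r$ is the largest integer with $M(Z)\subset\theta^rH^{n-2r}(A)$.*

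*The bound in (3) is optimal: there is a cycle $Z'$ with $AJ(Z')=AJ(Z)$ for which the conclusion fails for every larger $i$.*

For $m\le2$, the bound in (3) is $i\le p-1-\epsilon$, whatever the dimension of $A$.

## 2. Tools

A *variation* is an admissible graded-polarizable variation of mixed Hodge structure, that is, a smooth mixed Hodge module, placed in degree $0$. All Ext groups are taken in the graded-polarizable category. We use Saito's formalism [S], the compatibility of $c$ with pullbacks, products and correspondences, and four standard facts.

**(T1)** For $\mathcal N\in D^b\mathrm{MHM}(B)$ there is a natural exact sequence
$$0\to\operatorname{Ext}^1(\mathbb Q,H^{j-1}(B,\mathcal N))\to H^j_{\mathcal H}(B,\mathcal N)\to\operatorname{Hom}(\mathbb Q,H^j(B,\mathcal N))\to0 .$$
By polarizability, $\operatorname{Ext}^1(\mathbb Q,H)=0$ if $H$ has weights $\ge0$.

**(T2)** Let $B$ be smooth, $D\subset B$ closed, and $V$ a variation of weights $\ge w$. Then $H^j(B,V)$ and $H^j_D(B,V)$ have weights $\ge w+j$ [S, §4.5]. By (T1), $H^j_{\mathcal H}(B,V)=0$ if $w+j\ge1$.

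**(T3)** An algebraic family of pairs is topologically locally trivial over the strata of a finite algebraic stratification of the base [V]. In particular, given $\rho:Y\to B$ and a variation $V$ on $Y$, there is a dense open subset of $B$ on which the $R^j\rho_*V$ are variations and $R\rho_*V$ commutes with passage to fibres. If $\rho$ is a morphism of smooth $k$-varieties, this subset can be taken over $k$, by using a relative normal crossing compactification.

**(T4)** Let $Y\subset\mathbb P^d$ be smooth, connected and locally closed, and let $V$ be a local system. A general linear section $Y'$ satisfies $H^j(Y,Y';V)=0$ for $j\le\dim Y'$ [GM, II.1.2]. If $V$ is a variation, (T1) for the pair shows that
$$H^j_{\mathcal H}(Y,V)\hookrightarrow H^j_{\mathcal H}(Y',V)\qquad(j\le\dim Y').$$
If $Y$ is affine, then also $H^j(Y,V)=0$ for $j>\dim Y$.

Consequently, for $T\subset U$ smooth and affine of dimension at most $i-1$,
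$$c(\mathfrak Z|_{\mathcal X_T})=(c_0|_T,\dots,c_i|_T).\tag{1}$$
This gives $\mathcal L^r\subset\Lambda^r\subset{}'\Lambda^r$.

**Lemma 1.** *Let $B$ be smooth and connected. Let $\mathcal N\in D^b\mathrm{MHM}(B)$ have locally constant cohomology sheaves $\mathcal H^j\mathcal N$, vanishing for $j\ge i$. Complete $\xi\in H^i_{\mathcal H}(B,\mathcal N)$ to a triangle $\mathcal F\to\mathbb Q[-i]\xrightarrow{\xi}\mathcal N$. It gives an extension*
$$0\to\mathcal H^{i-1}\mathcal N\to E:=\mathcal H^i\mathcal F\to\mathbb Q\to0.$$
*Suppose $\xi_b=0$ for a nonmeagre set of $b\in B$. Then $E$ splits, $\xi$ comes from $H^i_{\mathcal H}(B,\tau_{\le i-2}\mathcal N)$, and $\xi_b=0$ for all $b$.*

*Proof.* On the universal cover of $B$, the locus where a given flat rational section of $W_0E$ lies in $F^0$ is closed and analytic. The sections for which this locus is everything form a local subsystem $E'\subset E$. There are only countably many sections. So, outside a meagre set, $E'_b$ is the space of all Hodge classes in $E_b$.

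If $\xi_b=0$, then $E_b$ splits. Hence $E'\to\mathbb Q$ is onto. Now $E'$ embeds in $\mathrm{Gr}^W_0E$ and has type $(0,0)$, so it carries a flat positive definite rational form. Therefore $E'\to\mathbb Q$ has a flat section, and this splits $E$ as a variation.

Up to sign, the class of $E$ is the image of $\xi$ in $\operatorname{Ext}^1(\mathbb Q,\mathcal H^{i-1}\mathcal N)$. Thus $\xi$ lifts to $\tau_{\le i-2}\mathcal N$. The lift vanishes at every point by (T1). ∎

## 3. Proof of Theorem A

Let $m=0$. The filtrations agree for $r\le1$. By induction, it suffices to show that $Z\in\mathcal L^i\cap{}'\Lambda^{i+1}$ implies $c_i=0$ on some $U$.

For $i>t+1$ this is automatic. For $i=1$, the class $c_1$ vanishes at all very general points, so Lemma 1 with $\mathcal N=V_1$ gives $c_1=0$. Assume $2\le i\le t+1$. Put $\rho=\rho_{i-1}$ and $V=V_i$, which has weight $-i$.

**Step 1: one open set suffices.** Let $\mu$ be a very general point of $\mathbb A^{t-i+1}$. As a variety over $k(\mu)$, the fibre of $\rho$ over $\mu$ is the generic fibre of $\rho$. So each of its dense $k(\mu)$-open subsets contains $U_\mu:=U\cap\rho^{-1}(\mu)$ for some $U\subset\{\ell_0\neq0\}$.

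By hypothesis and (1), for each such $\mu$ there is a $U$ with $c_i|_{U_\mu}=0$. There are countably many $U$. By Baire's theorem, one $U$ works for a nonmeagre set of $\mu$.

Choose a $k$-open subset $B\subset\mathbb A^{t-i+1}$ as in (T3) for $\rho|_U$, and put $\mathcal N=R(\rho|_U)_*V|_B$. The fibres are affine of dimension $i-1$, so Lemma 1 applies. It shows that the restriction of $c_i$ to $U\cap\rho^{-1}B$ comes from $H^i_{\mathcal H}(B,\tau_{\le i-2}\mathcal N)$. It is therefore enough to prove
$$H^a_{\mathcal H}(B,R)=0\qquad\text{for } a\ge2,\ R=\mathcal H^{i-a}\mathcal N.\tag{2}$$

**Step 2: the lowest weight part of $R$ is constant.** By (T2), $R$ has weights $\ge-a$. For general $\mu$, let $Y$ be the linear section $U_0\cap\{\ell_j=\mu_j\ell_0,\ 1\le j\le t-i+1\}$. It contains $U_\mu$ as an open subset, with complement $D$. Consider
$$H^{i-a}(U_0,V)\to H^{i-a}(Y,V)\to H^{i-a}(U_\mu,V)=R_\mu .$$
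The first map is bijective by (T4), since $i-a\le\dim Y-1$. This is where the forms $\ell_j$ must be general, and the requirement involves only $U_0$. The cokernel of the second map embeds in $H^{i-a+1}_D(Y,V)$, which has weights $\ge1-a$.

By strictness, $W_{-a}R$ is a quotient of the constant variation $W_{-a}H^{i-a}(U_0,V)$. So it is constant, with fibre a pure Hodge structure $G$ of weight $-a$.

**Step 3: proof of (2).** By (T2), $H^a_{\mathcal H}(B,R/W_{-a}R)=0$.

The variety $B$ is open in an affine space. For $j\ge1$, $H^j(B)$ therefore embeds in degree $j+1$ cohomology with supports in the complement, and has weights $\ge j+1$. Since $a\ge2$, it follows that $H^a(B)\otimes G$ has weights $\ge1$ and $H^{a-1}(B)\otimes G$ has weights $\ge0$. By (T1), $H^a_{\mathcal H}(B,G)=0$. This proves (2) and Theorem A. ∎

**Remark 2.** Take $S=\mathbb P^2$ and $x=\rho_1=\ell_1/\ell_0$. Let $E/k$ be an elliptic curve, let $\gamma\in\mathrm{Pic}^0(E)$ be nontorsion, and put $Z=\gamma\times\{x\}\in CH^2(E_K,1)$.

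The class of $Z$ is the image of $AJ(\gamma)$ in $\operatorname{Ext}^1(\mathbb Q,H^1(E)\otimes H^1(U)(2))$ under $d\log x$. It is nonzero for every $U$, because the residue along $x=0$ recovers $AJ(\gamma)$. It vanishes over points and over fibres of $x$. So $Z\in{}'\Lambda^3\setminus\mathcal L^3$.

Thus, for $m>0$, the assertion about ${}'\Lambda$ in [KL, Theorem 4.7] cannot be read with a flag fixed before the cycle. We do not use that theorem.

## 4. Proof of Theorem B

The main step extends the injectivity in (T4) by one degree.

**Theorem 3.** *Let $U\subset\mathbb P^d$ be a smooth connected affine complex variety of dimension $t$, and let $V$ be a variation on $U$. Let $1\le i\le t$ and $0\ne\xi\in H^i_{\mathcal H}(U,V)$. For all tuples $b$ of $t-i+1$ cubics outside a meagre set, $\xi$ has nonzero restriction to their intersection $U_b$ with $U$.*

This generalizes the classical fact that a primitive Hodge class is detected by its normal function (see [BFNP]). The proof rests on a topological statement in the spirit of Nori's connectivity theorem [N]. It concerns only one degree beyond the Lefschetz range, but allows arbitrary local systems.

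**Proposition 4.** *Let $U\subset\mathbb P^d$ be smooth, connected and locally closed, of dimension $i\ge1$. Let $V$ be a local system on $U$, and let $B=|\mathcal O_{\mathbb P^d}(3)|$. Let $B^\circ\subset B$ be a dense open subset over which the sections $U_b$ are transverse and the pairs $(U,U_b)$ are locally trivial. Then the local system $\mathcal Q$ on $B^\circ$ with fibres $H^i(U,U_b;V)$ has no nonzero global section.*

*Proof.* We omit $V$ from the notation. Call $b\in B$ *good* if the cubic $b$ fails to be transverse to $U$ at only finitely many points, and the complement $U_b^{\rm sm}\subset U_b$ of these points satisfies
$$H^j(U,U_b^{\rm sm})=0\qquad(j<i).$$
By (T3), the good set is constructible.

**Step 1: the remaining cubics have codimension at least two.** Choose a Whitney stratification of the closure $\overline U$ with $U$ as a stratum. For $x\in\overline U$, let $B_x$ be the linear system of cubics through $x$ that are not transverse at $x$ to its stratum. Then $\Delta=\bigcup_xB_x$ is a proper closed subset of $B$. By Thom's isotopy lemma and (T4), every $b\notin\Delta$ is good.

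The system $B_x$ contains all cubics singular at $x$, so it embeds $\mathbb P^d\setminus\{x\}$. Apply Bertini's theorem and (T4) to $U\setminus\{x\}$ in this embedding. For general $b\in B_x$ we get
$$U_b^{\rm sm}=U_b\setminus\{x\},\qquad H^j(U\setminus\{x\},U_b^{\rm sm})=0\quad(j<i).$$
Also $H^j(U,U\setminus\{x\})=0$ for $j<2i$. Hence $b$ is good.

So good points are dense in each $B_x$, and therefore in $\Delta$. By constructibility, the other points lie in a nowhere dense closed subset of $\Delta$.

**Step 2: a pencil.** Take a general line $P\subset B$. All its members are good. Its base locus $\Sigma\subset U$ is smooth of codimension two, and is empty if $i=1$. The total space $\widetilde U\subset U\times P$ is the blow-up of $U$ along $\Sigma$.

The restriction map
$$H^j(U\times P)=H^j(U)\oplus H^{j-2}(U)\longrightarrow H^j(\widetilde U)\cong H^j(U)\oplus H^{j-2}(\Sigma)$$
is the identity on $H^j(U)$. On the quotients by $H^j(U)$ it is restriction from $U$ to $\Sigma$, as one sees by restricting to the exceptional divisor $\Sigma\times P$. By (T4), it is bijective for $j<i$ and injective for $j=i$. Hence $H^j(U\times P,\widetilde U)=0$ for $j\le i$.

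Let $Y\subset\widetilde U$ be the complement of the finitely many critical points of $\widetilde U\to P$. Since $H^j(\widetilde U,Y)=0$ for $j<2i$, we obtain
$$H^i(U\times P,Y)=0.$$

**Step 3: removing fibres.** Put $P^\circ=P\cap B^\circ$. Both $Y$ and $U\times P$ are smooth over $P$, so their Gysin sequences for the removal of fibres are compatible. This gives an exact sequence
$$H^i(U\times P,Y)\to H^i(U\times P^\circ,Y|_{P^\circ})\to\bigoplus_{b\in P\setminus P^\circ}H^{i-1}(U,U_b^{\rm sm}).$$
The first group vanishes by Step 2, and the last because all members of $P$ are good. So the middle group vanishes.

The fibre pairs over $P^\circ$ have no cohomology below degree $i$. By the Leray spectral sequence, the middle group is $H^0(P^\circ,\mathcal Q)$, which contains $H^0(B^\circ,\mathcal Q)$. ∎

*Proof of Theorem 3.* Let $\rho$ be the universal family of the $U_b$, over an open set $B^\circ$ as in (T3). Suppose $\xi|_{U_b}=0$ for a nonmeagre set of $b$. By Lemma 1 for $R\rho_*V$, this holds for all $b\in B^\circ$.

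Fix general values of the first $t-i$ cubics. By (T4), $\xi$ stays nonzero on their intersection with $U$. So we may assume $t=i$, and we shrink $B^\circ$ so that Proposition 4 applies.

Both $U$ and $U_b$ are affine. By (T4), $H^*(U,U_b;V)$ is therefore concentrated in degree $i$. The triangle of the family of pairs is the bottom row below, and we complete $\xi$ to a morphism of triangles in $D^b\mathrm{MHM}(B^\circ)$:
$$\begin{array}{ccccc}
\mathcal F&\longrightarrow&\mathbb Q[-i]&\longrightarrow&R\rho_*V\\
\downarrow{\scriptstyle\psi}&&\downarrow{\scriptstyle\xi}&&\|\\
\mathcal Q[-i]&\longrightarrow&R\Gamma(U,V)\otimes\mathbb Q_{B^\circ}&\longrightarrow&R\rho_*V.
\end{array}$$
By Lemma 1, $\mathcal H^i\mathcal F\to\mathbb Q$ has a section $\sigma$. By Proposition 4, $\mathcal H^i(\psi)\circ\sigma=0$.

Fix $b\in B^\circ$. By (T1), $\sigma_b$ lifts to a morphism $s:\mathbb Q[-i]\to\mathcal F_b$. Its composite with $\mathcal F_b\to\mathbb Q[-i]$ is the identity, so $\xi$ factors through $\psi_b\circ s$. But $\psi_b\circ s$ is a morphism between objects concentrated in degree $i$, and it is zero on cohomology. Hence it is zero, and $\xi=0$. This is a contradiction. ∎

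*Proof of Theorem B.* Formula (1) gives $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate when $T_b$ is smooth with very general components, which holds off a meagre set.

Since $k$ is countable, there are only countably many data $(U,p,m,\mathfrak Z,j)$ with $j\le i$ and $c_j\ne0$ on $U$. For each of them, $c_j|_{T_b\cap U}\neq0$ off a meagre set of $b$. This follows from (T4) if $j<i$, and from Theorem 3 if $j=i\le t$. If $i=t+1$, then $T_b=S$ and there is nothing to prove.

Remove all these meagre sets. If (4) holds, formula (1) now forces $c_0=\dots=c_i=0$ on $U$. ∎

## 5. Proof of Theorem C

We first prove a detection criterion. It is a variant of [KL, Theorem 6.1 and Lemma 6.7], whose method builds on Rosenschon and Saito [RS].

**Lemma 5.** *Let $Y$ and $S$ be smooth connected projective $k$-varieties, let $\mathfrak Z\in CH^p(Y\times S,m)_{\rm hom}$, and let $s\in S(\mathbb C)$ be very general. Let $\epsilon\in\{0,1\}$, with $m\ge\epsilon$. Suppose $M(\mathfrak Z)_{\mathbb C}$ has nonzero projection to*
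$$H^{u,v}(Y)\otimes H^{i,0}(S),\qquad\text{where }\min(u,v)<p-i-\epsilon.$$
*Then $\mathfrak Z_s\in CH^p(Y_{\mathbb C},m)$ is nonzero if $\epsilon=0$, and strongly indecomposable if $\epsilon=1$.*

*Proof.* Suppose not, and spread out the relation. We obtain a smooth connected $k$-variety $U$ dominating $S$ and an equality on $Y\times U$,
$$\mathfrak Z=\sum_\alpha W_\alpha\cdot\{f_\alpha\},\qquad W_\alpha\in CH^{p-1}(Y\times U,m-1),\quad f_\alpha\in\mathcal O(U)^*.$$
The sum is empty if $\epsilon=0$.

Choose a simple quotient $H$ of $H^{u+v}(Y)$ on which the given projection remains nonzero. The Hodge types of $H^i(U)$ lie in $[0,i]^2$ [D]. For $p'\ge p-\epsilon$, the simple structure $H^\vee(-p')$ has the type $(p'-u,p'-v)$, which lies outside this square. Hence
$$\operatorname{Hom}(\mathbb Q,H(p')\otimes G')=0\quad\text{for every subquotient }G'\text{ of }H^i(U).\tag{3}$$

Fix a morphism $R\Gamma(Y)\to H[-u-v]$ inducing the quotient map, and use it to project cycle classes. Note that $u+v+i=2p-m-1$. The class of $W_\alpha$ projects to $H^i_{\mathcal H}(U,H(p-1))$. By (3) and (T1), it lies in $\operatorname{Ext}^1(\mathbb Q,H(p-1)\otimes H^{i-1}(U))$. By naturality of (T1), multiplication by $\{f_\alpha\}$ acts on this group through $\cup\, d\log f_\alpha$.

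Let $D\subset H^i(U)$ be the sum of the images of the morphisms
$$\cup\,d\log f_\alpha:H^{i-1}(U)(-1)\to H^i(U).$$
We have shown that the class of $\mathfrak Z$ is zero in $\operatorname{Ext}^1\big(\mathbb Q,H(p)\otimes(H^i(U)/D)\big)$.

Let $G$ be the image of $H^i(S)$ in $H^i(U)/D$. By (3), $\operatorname{Ext}^1(\mathbb Q,H(p)\otimes G)$ injects into the preceding group. So $AJ(\mathfrak Z)$ has zero image there, and $M(\mathfrak Z)\to H\otimes G$ is zero.

On the other hand, $H^{i,0}(S)$ injects into $H^i(U,\mathbb C)$ [D], and $D$ has no component of type $(i,0)$. Thus $H^{i,0}(S)$ injects into $G_{\mathbb C}$. This contradicts the choice of $H$. ∎

**Proof of (1).** For $J\subset\{1,\dots,i\}$ define
$$\mu_J:A\times C^i\to A,\qquad(y,z_1,\dots,z_i)\mapsto y-\sum_{j\in J}\big(\phi(z_j)-\phi(o_j)\big),$$
and put $\beta=\sum_J(-1)^{i-|J|}\mu_J^*$. Then $\mathfrak Z=\beta Z$ is a spread of $Z(i)$ over $S=C^i$, and $M(\mathfrak Z)=\beta M(Z)$.

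The image of $\beta$ restricts to zero on each subvariety $z_j=o_j$. So its Künneth components have positive degree on every factor $C$. This gives $c_0=\dots=c_i=0$, that is, $Z(i)\in\mathcal L^{i+1}$.

Let $0\ne\omega\in M(Z)^{a,b}$, viewed as an alternating form on $H_1(A,\mathbb C)$. Only $J=\{1,\dots,i\}$ contributes to the component of $\beta\omega$ in $H^{n-i}(A)\otimes H^1(C)^{\otimes i}$. Evaluated on $w_1,\dots,w_i\in H_1(C,\mathbb C)$, this component is the contraction
$$\pm\,\iota_{\phi_*w_1}\cdots\iota_{\phi_*w_i}\,\omega .$$
Since $a\ge i$, some contraction of $\omega$ with $i$ holomorphic tangent vectors is nonzero. Since $\phi_*$ is a surjective morphism of Hodge structures, $\beta\omega$ has a nonzero component in $H^{a-i,b}(A)\otimes H^{i,0}(C^i)$.

The inequality $\min(a,b+i)\le q$ says that $\min(a-i,b)<p-i-\epsilon$. So Lemma 5 applies.

**Proof of (2).** By the hypothesis on $Z$ and Hodge symmetry, $M(Z)$ has a type $(a,b)$ with $b\le a$ and $b\le q$.

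If $i\le b$, apply (1) to the conjugate type $(b,a)$. This covers $i\le n-g$, because $b=n-a\ge n-g$.

If $i>b$ and $2i-1\le\min(n,q)$, then $a=n-b\ge i$ and $b+i\le2i-1\le q$. So (1) applies to $(a,b)$.

**Proof of (3).** The nonzero Lefschetz summands $\theta^jH^{n-2j}_{\rm prim}(A)$ are pairwise nonisomorphic irreducible representations of $\mathrm{Sp}_{2g}$. So $M(Z)$ is a sum of some of them, and $r$ is the least index that occurs.

The summand of index $r$ has every type $(a,n-a)$ with $r\le a\le n-r$, and $M(Z)$ has no other types. The hypothesis on $Z$ gives $r\le q$. Now apply (1) with $a=\min(q,n-r)$.

**Optimality.** The first argument below follows Beauville [B] and [CF, §1]. Say that a class has *degree $j$* if $[e]^*$ acts on it by $e^j$ for all integers $e$. Equivalently, $[e]_*$ acts by $e^{2g-j}$. We use these consequences of [B, DM]:

- Algebraic projectors $\pi^j$, for $0\le j\le2g$, decompose $CH^p(A,m)$ by degree.
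- The Fourier transform is an invertible correspondence. It maps the degree $j$ part of $CH^p(A,m)$ into $CH^{p+g-j}(\widehat A,m)$.
- The class $[x]-[0]$ has components only in degrees $<2g$.

Since $[e]_*$ respects Pontryagin products, the operator $\delta_x:W\mapsto W*([x]-[0])$ strictly lowers degrees.

Represent $\theta$ by a symmetric divisor. As $n-r\le g$, the map $\theta^r:H^{n-2r}(A)\to H^n(A)$ is injective. It has an algebraic left inverse $\lambda$, because the inverse of the hard Lefschetz isomorphism is algebraic on $A$ [Li]. Put
$$W=\pi^{n-2r}\lambda Z,\qquad Z'=\theta^r\cdot W.$$
The operator $\theta^r\pi^{n-2r}\lambda$ is the identity on $M(Z)$, so $AJ(Z')=AJ(Z)$. The class $Z'$ has degree $n$.

Suppose $i>q$. The components of $Z'(i)$ have degree at most $n-i$, so their Fourier transforms have codimension at least $g+m+1-\epsilon$. In codimension greater than $g+m$, the group $CH^*(\widehat A_{\mathbb C},m)$ is zero. In codimension $g+m$ it is generated by points of $\widehat A\times\square^m$, which are decomposable when $m\ge1$. Correspondences preserve decomposability. Hence $Z'(i)$ is zero if $\epsilon=0$, and decomposable if $\epsilon=1$.

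Suppose $i>n-r$. Any $n-2r+1$ operators $\delta_x$ kill $W$. Any two kill $\theta$, by the theorem of the square. Writing $\tau_x$ for translation, we have the product rule
$$\delta_x(yz)=\delta_xy\cdot\tau_xz+y\cdot\delta_xz.$$
It follows that any $n-r+1$ of these operators kill $\theta^rW$. So $Z'(i)=0$. ∎
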